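\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\I}{{\bf I}_\Omega(G)}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Norm}{{\bf N}}

\begin{document}

\title[Most points in suborbits of size at most 2]{The finite transitive groups with more than half of the points in suborbits of cardinality at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite transitive group $G$ on $\Omega$, let $\I$ be the proportion of points whose orbit under a fixed point stabilizer has cardinality at most two. Spiga proved that $\I>5/6$ forces $\I=1$. He asked for a classification of the groups with $\I>1/2$, and conjectured that for these groups $\I=(q+1)/2q$ with $2q\in\mathbb{N}$.

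We obtain this classification. It shows that the values of $\I$ exceeding $1/2$ are exactly the numbers $(q+1)/2q$, with $q$ a positive integer, together with $5/6$, $7/10$, $13/21$ and $19/35$. Thus the conjecture fails for precisely two values. The proofs do not use a computer.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Let $G$ be a finite transitive permutation group on $\Omega$, let $\alpha\in\Omega$ and let $H:=G_\alpha$. The orbits of $H$ are the \textbf{\textit{suborbits}} of $G$. This paper is about the ratio
$$\I:=\frac{|\{\omega\in\Omega\mid |\omega^{H}|\le 2\}|}{|\Omega|},$$
which Spiga~\cite{Spiga} introduced while working on the asymptotic enumeration of Cayley graphs (for that problem, see also~\cite{XZ}).

The groups with $\I=1$ are described by Bergman and Lenstra~\cite{BL}: either $|H|\le2$, or $H$ has index $2$ in an elementary abelian normal $2$-subgroup of $G$. Spiga~\cite[Theorems~1.1 and~1.2]{Spiga} showed that no value of $\I$ lies strictly between $5/6$ and $1$, and determined the groups with $\I=5/6$; the last step of his proof is a computer calculation in $\GL_4(2)$. On the evidence of the groups of degree at most $48$, he conjectured that every value above $1/2$ has the form $(q+1)/2q$ with $2q\in\mathbb{N}$ \cite[Conjecture~1.3]{Spiga}. He also asked for a classification of the groups with $\I>1/2$ \cite[Problem~1.4]{Spiga}. The models for these questions are the theorems of Wall~\cite{Wall}, on groups consisting mostly of involutions, and of Liebeck and MacHale~\cite{LM}, on automorphisms inverting most elements. We are not aware of any earlier progress on either question, and we settle both.

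\begin{theorem}\label{thrm:values}
The set of values greater than $1/2$ taken by $\I$, as $G$ ranges over the finite transitive groups, is
$$\left\{\frac{q+1}{2q}\ \Big|\ q=1,2,3,\ldots\right\}\cup\left\{\frac56,\ \frac7{10},\ \frac{13}{21},\ \frac{19}{35}\right\}.$$
\end{theorem}

The four sporadic values correspond to $q=3/2$, $5/2$, $21/5$ and $35/3$. Hence the last two, and only these, contradict Spiga's conjecture. We shall see that the smallest counterexample has degree $84$. Theorem~\ref{thrm:values} also shows that the next value below $5/6$ is $3/4$.

Theorem~\ref{thrm:values} follows from the classification. Like the results of~\cite{BL,Spiga}, this describes how the point stabilizers sit inside $G$. Let $\X$ be the set of conjugates of $H$ and let $N:=\langle\X\rangle$. We need the following eight graphs $\Lambda$, each listed with a number $\iota(\Lambda)$, the proportion of edges having a vertex in common with a given edge:
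\begin{equation}\label{graphs}
\begin{array}{c|cccccccc}
\Lambda&C_4&C_5&K_4&K_5&K_6&K_7&K_{3,3}&K_{2,2,2}\\\hline
\iota(\Lambda)&3/4&3/5&5/6&7/10&3/5&11/21&5/9&7/12
\end{array}
\end{equation}
A \textbf{\textit{labelling}} of $\Lambda$ in a group assigns an involution $a_i$ to each vertex $i$, so that $a_i$ and $a_j$ commute for each edge $ij$, and so that the elements $a_i$ and $a_ia_j$ (one for each vertex and one for each edge) are pairwise distinct.

\begin{theorem}\label{thrm:class}
Let $G$ be a finite transitive group on $\Omega$. Then $1/2<\I<1$ if and only if one of the following holds.
\begin{enumerate}[(a)]
\item There is $W\unlhd G$ with $|W|=|H|$, $|H:H\cap W|=2$ and $G=\Norm_G(H\cap W)\Norm_G(HW)$, and the numbers $u$ and $u'$ of conjugates of $H\cap W$ and of $HW$ satisfy $\min\{u,u'\}=2$ or $u=u'=3$. Here $\I=(u+u'-1)/uu'$.
\item $\X=\{\langle a_i,a_j\rangle\mid ij\in E(\Lambda)\}$, for a labelling $(a_i)$ in $N$ of a graph $\Lambda$ in~\eqref{graphs}. Here $\I=\iota(\Lambda)$.
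\item $N$ is an elementary abelian $2$-group and $\X=\{\ker\varphi_i\cap\ker\varphi_j\mid ij\in E(\Lambda)\}$, for a labelling $(\varphi_i)$ in $\mathrm{Hom}(N,\F_2)$ of a graph $\Lambda$ in~\eqref{graphs}. Here $\I=\iota(\Lambda)$.
\item $N\cong\F_2^4$ and $\X$ is one of the twelve sets of $2$-subspaces in Table~$\ref{table}$, where $\I$ is also given.
\end{enumerate}
Every pair $(u,u')$ in {\rm(a)}, every graph in {\rm(b)} and {\rm(c)}, and every row of Table~$\ref{table}$ occurs.
\end{theorem}

\begin{table}[!ht]
\begin{tabular}{r|l|c|c|c}
&$\X$ consists of the $2$-subspaces of $N$ that&$|\X|$&degrees&$\I$\\\hline
1&have the form $x\otimes\F_2^2$ or $\F_2^2\otimes y$, where $N=\F_2^2\otimes\F_2^2$&6&$2,2,2$&$2/3$\\
2&contain none of $e_1,e_2,e_3,e_4,e_1+e_2+e_3+e_4$&10&$3,3,3$&$7/10$\\
3&meet $\ell$ trivially and are not in $\mathcal S$, where $\ell\in\mathcal S$&12&$3,3,3$&$7/12$\\
4&contain one of $e_1,e_2,e_3$ and do not lie in $\langle e_1,e_2,e_3\rangle$&12&$4,3,3$&$2/3$\\
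5&lie in some $\langle e_i,e_j,e_4\rangle$ with $i<j\le3$ and do not contain $e_4$&12&$2,4,4$&$2/3$\\
6&meet $\ell$ trivially&16&$4,4,4$&$5/8$\\
7&do not lie in $\Pi$ and do not contain $o$, where $o\notin\Pi$&21&$3,6,6$&$13/21$\\
8&do not lie in $\Pi$ and do not contain $o$, where $o\in\Pi$&24&$4,6,6$&$7/12$\\
9&do not lie in $\Pi$&28&$4,7,7$&$4/7$\\
10&do not contain $o$&28&$6,6,6$&$4/7$\\
11&are not in $\mathcal S$&30&$6,6,6$&$8/15$\\
12&are arbitrary&35&$7,7,7$&$19/35$
\end{tabular}
\medskip
\caption{Here $e_1,\ldots,e_4$ is a basis, $o$ is a non-zero vector, $\ell$ is a $2$-subspace, $\Pi$ is a $3$-subspace and $\mathcal S$ is a spread (five $2$-subspaces meeting pairwise trivially). The degrees are the numbers of members of $\X$ containing each of the three non-zero vectors of $H$.}\label{table}
\end{table}

The value $5/6$ arises only from $\Lambda=K_4$, so we also obtain a computer-free proof of Spiga's two theorems on that value. Another consequence is the following extension of the theorem of Bergman and Lenstra for finite groups.

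\begin{corollary}\label{cor}
If $\I>1/2$, then $H$ is an elementary abelian $2$-group. Moreover, $|H|\le4$, or $|N:H|\le4$, or $|H|=8$ and $\I=5/9$.
\end{corollary}

The threshold $1/2$ cannot be lowered. Indeed, for every finite group $A$ of order at least $3$, the action of $A\wr C_2$ on the cosets of $A\times1$ has stabilizer $A$ and $\I=1/2$.

Our starting point, Lemma~\ref{lemma:distant}(a), is due to Spiga. From there we treat $\X$ much as one would treat a set of vertices in a Grassmann graph, and reduce to the case $|H|=4$. In that case $\X$ is a small geometry with three points on each line, which can be determined by hand. Apart from standard facts, we use only the theorem of Bergman and Lenstra and Burnside's theorem on groups of prime degree.

\subsection{Notation}\label{notation}
We call the elements of $\X$ \textbf{\textit{members}} and we set $n:=|\X|$. As $G$ is faithful, no member contains a non-identity normal subgroup of $G$. Two members are \textbf{\textit{adjacent}} if their intersection has index $2$ in each, and \textbf{\textit{distant}} if it has larger index. Adjacency defines a vertex-transitive graph $\Gamma$ on $\X$, of valency $k$ say. We write $\Gamma[H]$ for the set consisting of $H$ and its neighbours. Since $|\omega^H|=|H:H\cap G_\omega|$ and each member is the stabilizer of equally many points,
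$$\I=\frac{k+1}{n}.$$

If $L$ is adjacent to $H$, then $\alpha^L=\{\alpha,\beta\}$ for some $\beta\ne\alpha$, and we call $\beta$ the \textbf{\textit{direction}} of $L$. Note that $H\cap L$ fixes $\beta$, and that the set of directions of the neighbours of $H$ is $H$-invariant.

A \textbf{\textit{star}} is the set of members containing a given subgroup of order $|H|/2$. A \textbf{\textit{top}} is the set of members contained in a given subgroup of order $2|H|$. Stars and tops are cliques of $\Gamma$. Two distinct stars, or two distinct tops, share at most one member. A star and a top share at most three members, because there are at most three subgroups strictly between a group and a subgroup of index $4$.

A \textbf{\textit{separator}} is a normal subgroup $W$ of $G$ with $|W|=|H|$ and $|H:H\cap W|=2$.

We use~\cite[Theorem~1]{BL} in the following form.
\begin{theorem}[Bergman and Lenstra]\label{thrm:BL}
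Let $Y$ be a subgroup of a finite group $G$, with core $W$, such that $|Y:Y\cap Y^g|\le2$ for all $g\in G$. Then either $|Y:W|\le2$, or there is $M\unlhd G$ with $|M:Y|=2$ and $M/W$ an elementary abelian $2$-group.
\end{theorem}

\section{Lemmata}\label{sec:lemmata}

\begin{lemma}\label{lemma:partitions}
Suppose that $\X$ has two $G$-invariant partitions, into $u$ and $u'$ blocks, such that two distinct members are adjacent exactly when they share a block of one of them. Let $\varepsilon$ be the number of pairs of blocks, one from each partition, that intersect. Then $\I=1/u+1/u'-1/\varepsilon$. Moreover, $1/2<\I<1$ if and only if $\varepsilon=uu'$ and either $\min\{u,u'\}=2$ or $u=u'=3$.
\end{lemma}
\begin{proof}
By transitivity, every non-empty intersection of two such blocks has $n/\varepsilon$ members, which gives the formula. If $u=1$ or $u'=1$, then $\I=1$, so let $u,u'\ge2$. As $\varepsilon\le uu'$, we have $\I\le1-(1-1/u)(1-1/u')<1$. This bound exceeds $1/2$ exactly when $\min\{u,u'\}=2$ or $u=u'=3$. Finally, $\varepsilon$ is a multiple of $u$ and of $u'$, so in these cases $\varepsilon<uu'$ gives $\I\le1/2$.
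\end{proof}

\begin{lemma}\label{lemma:separator}
Let $W$ be a separator. Then $1/2<\I<1$ if and only if $W$ is as in Theorem~$\ref{thrm:class}${\rm(a)}, and in that case $\I=(u+u'-1)/uu'$.
\end{lemma}
\begin{proof}
Partition the members $L$ once according to $L\cap W$ and once according to $LW$. The blocks are stars and tops, respectively. If $L\cap W\ne M\cap W$ and $LW\ne MW$, then $L\cap M\le LW\cap MW=W$, and so $L\cap M=(L\cap W)\cap(M\cap W)$ has index $4$ in $L$. Therefore Lemma~\ref{lemma:partitions} applies. The equality $\varepsilon=uu'$ says that the pair $(H\cap W,HW)$ has $uu'$ conjugates, that is, $G=\Norm_G(H\cap W)\Norm_G(HW)$.
\end{proof}

\emph{For the rest of this section we assume that $1/2<\I<1$.} Thus $2k+2\ge n+1$ and distant members exist. Any two distant members have a common neighbour, so $\Gamma$ is connected and not complete. Consequently
\begin{equation}\label{noclique}
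\Gamma[H]\text{ is not a clique.}
\end{equation}
Adjacent members $H,L$ satisfy $O^2(H)=O^2(H\cap L)=O^2(L)$. By connectedness $O^2(H)$ is normal in $G$, and hence $H$ is a $2$-group.

\begin{lemma}\label{lemma:distant}
Let $H$ and $K$ be distant and let $Z:=H\cap K$.
\begin{enumerate}[(a)]
\item $|H:Z|=4$, and every common neighbour $J$ of $H$ and $K$ satisfies $Z\le J=(J\cap H)(J\cap K)$.
\item Every member of $\Gamma[H]\cup\Gamma[K]$ contains $Z$ or is contained in the set $HK$.
\item If two distinct neighbours $L,M$ of $H$ have the same direction $\beta$, then $H$ fixes $\beta$.
\item The neighbours of $H$ have at least two directions, and their intersections with $H$ generate $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This is contained in~\cite[Lemma~2.1]{Spiga}. The subgroups $J\cap H$ and $J\cap K$ have index $2$ in $J$, and they are distinct since $H$ and $K$ are distant. So their product is $J$, and their intersection has order $|H|/4$ and must be $Z$.

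(b) Let $L$ be a neighbour of $H$ with $Z\not\le L$. By (a), $|L\cap K|\ge|Z|>|L\cap Z|$, so $L\cap K\not\le H$ and $L=(L\cap H)(L\cap K)\subseteq HK$. In the same way, a neighbour of $K$ not containing $Z$ lies in $KH$ and hence, taking inverses, in $HK$.

(c) The group $\langle L,M\rangle$ has order at least $2|H|$ and has $\{\alpha,\beta\}$ as an orbit. So its stabilizer of $\alpha$ is the whole of $H$, and $H$ fixes $\beta$.

(d) By~\eqref{noclique}, $k\ge2$. If there were only one direction, then $\Gamma[H]$ would lie in a top, by the proof of (c). If all the intersections were equal, then $\Gamma[H]$ would lie in a star. Both contradict~\eqref{noclique}.
\end{proof}

When the members lie in an elementary abelian group $V$, we write $L^\perp$ for the annihilator of $L$ in $V^*:=\mathrm{Hom}(V,\F_2)$. Since $|L^\perp:L^\perp\cap M^\perp|=|L:L\cap M|$, passing to annihilators preserves adjacency and distance.

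\begin{lemma}\label{lemma:linear}
Suppose that $N\le V$, where $V$ is an elementary abelian $2$-group. If $V$ is generated by elements each lying in more than $n/2$ members, then $|V:H|\le4$. If $V^*$ is generated by elements each vanishing on more than $n/2$ members, then $|H|\le4$.
\end{lemma}
\begin{proof}
Suppose that three of the given generators of $V$ are independent modulo $H$. Then $H$ contains none of them, a neighbour of $H$ contains at most one, and a member distant from $H$ contains at most two. Hence $3n/2<k+2(n-k-1)=2n-k-2<3n/2$, which is absurd. For the second statement, apply this count to the annihilators.
\end{proof}

Let us say that $G$ is \textbf{\textit{reduced}} if $G$ has a separator, or $|H|=4$, or $N$ is elementary abelian and $|N:H|=4$. The next three lemmas give criteria for this, and the final one shows that it always holds. Note that $|H|\ge4$ and $|N:H|\ge4$, by Lemma~\ref{lemma:distant}(a).

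\begin{lemma}\label{lemma:index4}
If $|N:H|=4$, then $G$ is reduced.
\end{lemma}
\begin{proof}
Here $N$ is a $2$-group, and all directions lie in the set $\alpha^N$ of cardinality $4$. Suppose that $H\unlhd N$. As there are two directions, $N/H$ has two involutions and so is a four-group. Then $\Phi(N)\le H$, so $\Phi(N)=1$ and $N$ is elementary abelian.

Otherwise $T_H:=\Norm_N(H)$ has index $2$ in $N$, and $H$ fixes two points of $\alpha^N$ and swaps the other two. By Lemma~\ref{lemma:distant}(c),(d), each of the swapped points is the direction of exactly one neighbour. Call these neighbours $L$ and $L^h$, with $h\in H$. The other neighbours lie in $T_H$. So $k+1=c+2$, where $c$ is the cardinality of the top $C_H$ defined by $T_H$.

Every $M\in C_H$ has index $2$ in $T_H$, and so $T_M=T_H$. Thus the tops $C_M$ partition $\X$. They are unions of $N$-orbits, all of cardinality $2$, so $c$ is even. If $c=2$, then $C_H$ and $C_L=\{L,L^h\}$ are $N$-orbits and $C_H\cup C_L=\Gamma[H]$ is a clique, against~\eqref{noclique}. Hence $c\ge4$ and $c<n<2c+4\le3c$, which gives $n=2c$. Now $T_H$ and $T_L$ are the only conjugates of $T_H$, and $T_H\cap T_L$ is a separator.
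\end{proof}

\begin{lemma}\label{lemma:Z}
If a subgroup $Z$ of order $|H|/4$ lies in at least $n/2+1$ members, then $G$ is reduced.
\end{lemma}
\begin{proof}
We may assume that $Z\ne1$. Then $Z$ is core-free and has $s\ge2$ conjugates. By double counting, each member contains $t>s/2$ of them, so $t\ge2$. Any two distinct conjugates lie in two common members, and therefore generate a group of order $2|Z|$. So Theorem~\ref{thrm:BL} applies to $Z$. In its second alternative, $M$ would be generated by two conjugates of $Z$, and would be a normal subgroup inside a member. Hence $|Z|=2$ and $|H|=8$. The conjugates of $Z$ commute, and generate an elementary abelian group $V\unlhd G$.

If $H\le V$, then $N=V$, and $|N:H|=4$ by Lemma~\ref{lemma:linear}. Otherwise $|H\cap V|=4$ and $t\in\{2,3\}$, while $|V|\ge8$ because $V\not\le H$. Suppose that $t=3$. Since any two conjugates of $Z$ lie in a common member, the union of the conjugates is closed under multiplication. Thus $s=|V|-1\ge7$, against $s<2t$. So $t=2$, $s=3$ and $|V|=8$, and $V$ is a separator.
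\end{proof}

\begin{lemma}\label{lemma:T}
If a subgroup $T$ of order $4|H|$ contains at least $n/2+1$ members, then $G$ is reduced.
\end{lemma}
\begin{proof}
If $T\unlhd G$, then $N=T$ and Lemma~\ref{lemma:index4} applies. So let $T$ have $s\ge2$ conjugates and core $W$. Each member lies in $t>s/2$ conjugates, so $t\ge2$. Let $T_1,T_2$ be two conjugates containing $H$. Any two distinct conjugates share two members, and therefore meet in a subgroup of order $2|H|$. If $|T:W|=2$, then $W=T_1\cap T_2$ contains $N$, against $|N:H|\ge4$. So, by Theorem~\ref{thrm:BL}, there is $M\unlhd G$ with $|M:T|=2$ and with $M/W$ elementary abelian of order at least $8$. The conjugates of $T$ are the kernels of $s$ linear forms spanning $(M/W)^*$.

If $W\le H$, then $W=1$, and $|H|=4$ by Lemma~\ref{lemma:linear}. Otherwise $HW=T_1\cap T_2$ has index $4$ in $M$, and so $t\in\{2,3\}$. Suppose that $t=3$. Since any two of the $s$ forms vanish on a common member, their sum is again one of these forms. Thus $s=|M:W|-1\ge7$, against $s<2t$. So $t=2$, $s=3$ and $|M:W|=8$. Then $|W|=|H|$ and $|HW:W|=2$, so $W$ is a separator.
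\end{proof}

\begin{lemma}\label{lemma:reduced}
The group $G$ is reduced.
\end{lemma}
\begin{proof}
Suppose not. Let $K$ be distant from $H$, let $Z:=H\cap K$, let $\mu$ be the number of common neighbours of $H$ and $K$, and let $x$ be the number of members containing $Z$. By Lemma~\ref{lemma:Z},
\begin{equation}\label{small}
x\le(n+1)/2\le k+1.
\end{equation}
The set $\Gamma[H]\cup\Gamma[K]$ has $2k+2-\mu$ members. By Lemma~\ref{lemma:distant}, each of them contains $Z$ or lies in $HK$, and at least $\mu+2$ of them do both. So at least $2k+4-x>n/2+1$ members lie in $HK$. By Lemma~\ref{lemma:T},
\begin{equation}\label{notgroup}
HK\text{ is not a subgroup.}
\end{equation}
We shall contradict~\eqref{notgroup}. Put $\Delta:=\alpha^K$, so that $|\Delta|=4$ and $HK=\{g\in G\mid\alpha^g\in\Delta\}$.

\smallskip\noindent\textsc{Step 1.} \emph{$H$ fixes at most one point of $\Delta\setminus\{\alpha\}$, and some neighbour of $H$ has its direction outside $\Delta$.}

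If $H$ fixes two points of $\Delta\setminus\{\alpha\}$, then the $\Norm_K(H)$-orbit of $\alpha$ has at least three points. As $\Norm_K(H)\ge Z$, this forces $K$ to normalize $H$, against~\eqref{notgroup}.

Suppose that all directions lie in $\Delta$. If there are three of them, then $\Delta$ is $H$-invariant, so $KH\subseteq HK$, against~\eqref{notgroup}. If there are two, then for each neighbour $L$ the group $H\cap L$ fixes one direction and hence both. By Lemma~\ref{lemma:distant}(d), $H$ fixes both, which we have just excluded.

\smallskip\noindent\textsc{Step 2.} \emph{There is a subgroup $D$, with $Z<D<H$, contained in every neighbour of $H$ whose direction is outside $\Delta$.}

By~\eqref{small}, some member $L'$ of $\Gamma[K]\cup\{H\}$ does not contain $Z$. By Lemma~\ref{lemma:distant}, $L'\subseteq HK$ and $L'$ is distant from $H$. Let $L$ be any neighbour of $H$ with direction outside $\Delta$. Then $L\cap HK=L\cap H$, and $Z\le L$ by Lemma~\ref{lemma:distant}(b). Thus $L\cap L'\le H\cap L'$. Since $|L\cap L'|\ge|Z|=|H\cap L'|$, equality holds. As $H\cap L'\ne Z$, we obtain $L\cap H=\langle Z,H\cap L'\rangle$. This subgroup does not depend on $L$, and we take it as $D$.

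\smallskip\noindent\textsc{Step 3.} \emph{At least two common neighbours $J_1,J_2$ of $H$ and $K$ contain $D$, and $K$ normalizes $D$.}

Let $\gamma$ be the number of common neighbours containing $D$, and fix $L$ as in Step~2. Since $L\cap HK=D$, every member that lies in $HK$ and does not contain $D$ is distant from $L$. This applies to $K$, to $\mu-\gamma$ common neighbours, and to the at least $2k+2-\mu-x$ members of $\Gamma[H]\cup\Gamma[K]$ not containing $Z$. Hence $n-k-1\ge2k+3-x-\gamma$, that is,
$$\gamma\ge(2k+2-n)+(k+1-x)+1\ge2.$$
As $J_i=D(J_i\cap K)$, the subgroups $J_1\cap K$ and $J_2\cap K$ are distinct. So they generate $K$. Both normalize $D$, because $|J_i:D|=2$.

\smallskip\noindent\textsc{Step 4.} \emph{$\Gamma[H]=S_H\cup C_H$, where $S_H$ is the star of $D$, $|S_H|\ge4$ and $C_H$ is a top.}

The star $S_H$ contains $H,L,J_1,J_2$. By~\eqref{noclique}, some neighbour of $H$ does not contain $D$. Let $M$ be any such neighbour. By Step~2, its direction is $\alpha^y$ for some $y\in K$. This point is fixed by $H\cap M$ and by $D=D^y$, and hence by $H$. By Step~1, all such $M$ have the same direction $\beta$. So they lie in the setwise stabilizer $T_H$ of $\{\alpha,\beta\}$, which contains $H$ and has order $2|H|$. Let $C_H$ be the top defined by $T_H$.

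\smallskip\noindent\textsc{Step 5.} \emph{Conclusion.}

By transitivity, each member $M$ has a decomposition $\Gamma[M]=S_M\cup C_M$ as in Step~4. Let $M\in S_H$. Then $S_H\subseteq S_M\cup C_M$. If $S_H\ne S_M$, then $S_H\cap S_M=\{M\}$ and so $S_H\subseteq C_M$, which is impossible as $|S_H|\ge4$. Thus $S_M=S_H$. Taking $M=H$ shows that $S_H$ is uniquely determined, and so these stars form a $G$-invariant partition of $\X$. Similarly, let $M\in C_H$. If $C_H\ne C_M$, then $C_H\subseteq S_M$, so $C_H\subseteq S_H$, against~\eqref{noclique}. Hence the tops $C_M$ also form a $G$-invariant partition. Let $u$ and $u'$ be the numbers of blocks of these two partitions.

Exchanging the roles of $H$ and $K$, we see that $S_K$ is the star of a subgroup $D'$ with $Z<D'<K$. The stars $S_H$ and $S_K$ are disjoint and their members contain $Z$. So $2n/u\le(n+1)/2$ by~\eqref{small}, which gives $u\ge4$ since $n\ge4$. By Lemma~\ref{lemma:partitions}, $u'=2$. Thus $T_H$ has just two conjugates, namely $T_H$ and the group $T_K$ defining $C_K$. They therefore normalize each other.

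Finally, $J_1$ is a neighbour of $K$ lying in $S_H$, so $J_1\in C_K$ and $T_K=DK$. By symmetry, $T_H=HD'$. Hence $T_HT_K=HD'T_K=HT_K=HK$ is a subgroup, contradicting~\eqref{notgroup}.
\end{proof}

\section{Proof of Theorem~\ref{thrm:class}}
Most of the remaining work is in the following special case.

\begin{proposition}\label{prop:four}
Suppose that $1/2<\I<1$, that $|H|=4$ and that $G$ has no separator. Then part {\rm(b)} or part {\rm(d)} of Theorem~$\ref{thrm:class}$ holds.
\end{proposition}
\begin{proof}
If $H$ were cyclic, then $\Gamma[H]$ would be a star, against~\eqref{noclique}. So $H$ is a four-group. In this proof the members are called \emph{lines}, the involutions lying in them are called \emph{points}, and the \emph{degree} of a point is the number of lines through it. If the points of a line have degrees $s,r_1,r_2$, then
\begin{equation}\label{dense}
k+1=s+r_1+r_2-2>n/2.
\end{equation}
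By~\eqref{noclique}, at most one of these three degrees is $1$. We use three further observations freely.
\begin{itemize}
\item No $G$-orbit of points generates a group of order at most $4$. Indeed, this normal subgroup meets $H$, so it would lie in $H$ or be a separator.
\item Every orbit of points has at least three elements, since the involutions in a conjugacy class of cardinality $2$ commute.
\item $|N|\ge16$. When $N$ is known to be elementary abelian, we write it additively.
\end{itemize}

\smallskip\noindent\textsc{Case 1: some point has degree $1$.}

Let $\Lambda$ be the graph whose vertices are the points of degree at least $2$ and whose edges are the lines. The vertices themselves give a labelling of $\Lambda$, and $G$ is edge-transitive on $\Lambda$.

Suppose that $G$ has two orbits on the vertices. Each orbit gives a partition of $\X$ with at least three blocks, and Lemma~\ref{lemma:partitions} shows that $\Lambda=K_{3,3}$.

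Otherwise $\Lambda$ is regular, of valency $r\ge2$ and with $w$ vertices say. Then~\eqref{dense} reads $2r-1>wr/4$, that is, $w<8-4/r$. The regular graphs satisfying this are $K_3$, $C_4$, $C_5$, $K_4$, $K_{3,3}$, the triangular prism, $K_5$, $K_{2,2,2}$, $K_6$ and $K_7$. The graph $K_3$ makes $\Gamma$ complete, and the prism is not edge-transitive. So (b) holds.

\smallskip\noindent\textsc{Case 2: all degrees are at least $2$, and they are not all equal.}

Choose the notation so that either $r_1=r_2\ne s$ or $s>r_1>r_2$. The points of degree $s$ form an orbit $Q$, of cardinality $u\ge3$ say, and $n=us$. Let $\Lambda$ be the graph whose vertices are the other points and whose edges are the lines. We call $ab\in Q$ the \emph{colour} of the edge joining $a$ and $b$. Each colour appears on $s$ pairwise disjoint edges, so $r_1,r_2\le u$. The vertices generate $N$, and~\eqref{dense} becomes
\begin{equation}\label{colours}
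s(u-2)<2(r_1+r_2-2).
\end{equation}

Suppose first that $r_2=u$ or $u=3$. Each vertex centralizes all elements of $Q$ with at most one exception. Since it permutes $Q$ by conjugation, there is no exception. So $\Pi:=\langle Q\rangle$ is central in $N$ and elementary abelian, and $|\Pi|\ge8$.

If $r_2=u$, then the $2s$ vertices form a union of cosets of $\Pi$, and~\eqref{colours} gives $s<4+4/(u-2)\le8$. Hence $s=4$, $|\Pi|=8$, and the vertices form a single non-trivial coset of $\Pi$. Thus $N\cong\F_2^4$, and $\X$ consists of all the $2$-subspaces that meet $Q$ and do not lie in $\Pi$. We have $u\ne4$ because $r_2\ne s$. Also $u\ne5$, since otherwise the sum of the two non-zero vectors of $\Pi\setminus Q$ would be a point fixed by $G$. The values $u=3,6,7$ give rows 4, 8 and 9.

If $u=3$ and $r_2=2$, then $Q$ is a basis of $\Pi$. So each component of $\Lambda$ is a subgraph of the $3$-cube, with the colours being the three edge directions. If $r_1=3$, then a component has parts of cardinalities $2j\le4$ and $3j\le4$. It is then $K_{2,3}$, which the cube does not contain. If $r_1=2$, then the components are cycles, each using every colour an even number of times, so $s$ is even. But $s\ne2$, and $s<4$ by~\eqref{colours}. Both possibilities are thus excluded.

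From now on $u\ge4$ and $r_2<u$. If $s>r_1>r_2$, then~\eqref{colours} gives $(r_1+1)(u-2)<4r_1-6$, which is false for $r_1\ge3$ and $u\ge\max\{4,r_1\}$. So $\Lambda$ is regular of valency $r:=r_1=r_2<u$, with $w=2su/r>2s$ vertices. Now~\eqref{colours} gives $s\le3$. It also gives $w<8$ when $s=2$, and $w<8+4/r$ when $s=3$. Since $r\ne s$, $r<w$ and $u=wr/2s$ is an integer with $u\ge4$, we are left with
$$(s,w,r)\in\{(2,5,4),\ (2,6,4),\ (2,7,4),\ (3,7,6),\ (3,8,6)\}.$$
In each case $u=w$. Also $r>w/2$, so $\Lambda$ is not bipartite and $G$ is transitive on its vertices.

In the case $(2,7,4)$, the graph $\Lambda$ would be the complement of $C_7$, which is not edge-transitive. In the other cases each vertex commutes with all vertices but at most one, and hence with all of them. So $N$ is elementary abelian.

Let $s=2$. Each colour gives a set of four vertices with sum $0$, and two distinct sets of this kind cannot share three vertices. For $w=5$ this contradicts vertex-transitivity. For $w=6$ it shows that the complements of these sets are disjoint, so by transitivity they partition the vertices into three pairs. The three pairs have the same sum $z$. As $z$ is fixed by $G$, it is not a point, so the pairs are the non-edges of $\Lambda$. Write them as $\{e_i,e_i+z\}$ and put $e_4:=z$. Since $|N|\ge16$, the $e_i$ form a basis, and we have row 5.

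Let $s=3$. The six vertices on the edges of colour $z$ have the form $a,a+z,b,b+z,c,c+z$. They have sum $z$ and lie in a coset of a $3$-subspace. So the $w$ colours give $w$ distinct $6$-sets of vertices, and as $w\in\{7,8\}$ two of these share five vertices. Two cosets of $3$-subspaces sharing five vectors are equal. Hence some coset $F$ of a $3$-subspace $\Pi$ contains at least seven vertices. For the same reason $F$ is $G$-invariant, and so it contains all vertices. Then $Q\subseteq\Pi$, so $u=w=7$ and $Q=\Pi\setminus\{0\}$. Thus $F\ne\Pi$, $N=\Pi\cup F$, and $\Lambda$ is the complete graph on $F\setminus\{o\}$ for some $o\in F$. This is row 7.

\smallskip\noindent\textsc{Case 3: all points have the same degree $r\ge2$.}

Let $P$ be the set of points and let $v:=|P|$. Then $n=vr/3$ and $v\ge2r+1$, and~\eqref{dense} gives $v<18-12/r$. The pairs $(r,v)=(2,6)$ and $(3,7)$ make $\Gamma$ complete. There remain $(r,v)=(2,9)$ and the following pairs (the last row is used below):
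\begin{equation}\label{pairs}
\begin{array}{c|cccccccccccccc}
r&3&3&3&3&3&3&4&4&5&5&6&6&6&7\\
v&8&9&10&11&12&13&9&12&12&15&13&14&15&15\\\hline
\lfloor B\rfloor&10&12&16&20&28&40&10&17&14&22&14&16&18&16
\end{array}
\end{equation}

Let $(r,v)=(2,9)$. Then $\Gamma$ is cubic on six vertices, and its edges correspond to the points. If $\Gamma$ is the prism, then a triangle of $\Gamma$ has the form $\langle a,b\rangle,\langle b,c\rangle,\langle a,c\rangle$. The three edges of $\Gamma$ in no triangle then correspond to $ab,bc,ac$, which form an invariant set generating a four-group. This is impossible. So $\Gamma=K_{3,3}$, and the points form a $3\times3$ array whose rows and columns are the lines. A point centralizes its own row and column, so it normalizes every line, and hence it centralizes every point. Thus $N$ is elementary abelian. It is generated by four points, and we have row 1.

Now let $r\ge3$. \emph{We claim that $N$ is abelian.} Suppose that the set $U$ of points not commuting with some point $p$ is non-empty. As $p$ acts on $U$ without fixed points, $|U|$ is even. Every line meeting $U$ meets it at least twice, so $r+1\le|U|\le v-2r-1$. By~\eqref{pairs}, $r=3$, and either $|U|=4$, or $|U|=6$ and $v=n=13$.

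In the latter case $G$ is transitive, but not $2$-transitive, on the $13$ lines. By Burnside's theorem \cite[Theorem~3.5B]{DM}, it induces a subgroup of $\mathrm{AGL}_1(13)$ on them. Since $p$ fixes three lines, it fixes all lines and hence all points, a contradiction.

So $U=\{x_1,x_2,x_3,x_4\}$, with $x_1^p=x_2$ and $x_3^p=x_4$. Each of the three lines through $x_i$ contains exactly one other point of $U$. Hence the $x_i$ are pairwise collinear and $p$ centralizes each $x_ix_j$. In particular $x_1x_3=x_2x_4$, so $E:=\langle U\rangle$ has order $8$, and the six lines $\langle x_i,x_j\rangle$ form a clique. Let $L$ be the third line through $x_1x_2=x_3x_4$. Since $k=6$,~\eqref{noclique} shows that $L\not\le E$. So $L$ is adjacent to exactly two of the six lines, and these two have no other neighbour outside the six. Therefore $L$ lies in no clique of cardinality $6$, contradicting transitivity. The claim follows.

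Thus $N\cong\F_2^d$ with $d\ge4$. We bound $d$ by a power moment computation, as in coding theory. For $\varphi\in N^*$, let $f(\varphi):=\sum_{p\in P}(-1)^{\varphi(p)}$. The averages of $f$ and $f^2$ over $N^*$ are $0$ and $v$. The average of $f^3$ is the number of ordered triples of points with sum $0$, which is at least $6n=2vr$. If $\varphi\ne0$, then $\varphi$ takes the value $1$ on some point, and on one further point of each line through it. So $f(\varphi)\le m:=v-2r-2$. Hence $(f-m)(f+2)^2$ is non-positive away from $\varphi=0$, where $f=v$. Averaging gives
$$2vr+(4-m)v-4m\le2^{-d}(v-m)(v+2)^2,\quad\text{so}\quad 2^d\le B:=\frac{(2r+2)(v+2)^2}{(2r+4-m)v-4m};$$
the denominator is positive for all pairs in~\eqref{pairs}, where the values of $\lfloor B\rfloor$ are listed.

The pairs with $B<16$ are impossible. Moreover $n$ divides $|\GL_d(2)|$, which excludes $(3,11)$, $(3,13)$ and $(5,15)$, where $n=11$, $13$ and $25$. In the remaining cases $d=4$. Let $R$ be the set of the $15-v$ non-zero vectors outside $P$. The sum $\sigma$ of the vectors in $R$ is fixed by $G$, so $\sigma\in R\cup\{0\}$.

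The pair $(7,15)$ gives row 12. For $(6,15)$ the $2$-subspaces outside $\X$ form a spread, and we have row 11. The pair $(6,14)$ gives row 10.

Let $v=12$. Then $|R|=3$, so $\sigma\notin R$, $\sigma=0$, and $\ell:=R\cup\{0\}$ is a subspace. There are $16$ two-dimensional subspaces meeting $\ell$ trivially, four through each point. If $r=4$, we have row 6. If $r=3$, then the four of them outside $\X$ form a spread with $\ell$, and we have row 3.

Finally let $(r,v)=(3,10)$, so that $|R|=5$. By inclusion--exclusion, the number of $2$-subspaces disjoint from $R$ is $35-5\cdot7+\binom52-t=10-t$, where $t$ counts the $2$-subspaces contained in $R\cup\{0\}$. As $n=10$, we get $t=0$, and $\X$ consists of all $2$-subspaces disjoint from $R$. If $\sigma\in R$, then the other four vectors of $R$ have sum $0$. Their pairwise sums then span a $G$-invariant $2$-subspace disjoint from $R$, that is, a normal member, which is impossible. So $\sigma=0$. Then any four vectors of $R$ are independent, and we have row 2.
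\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thrm:class}$]
Suppose that $1/2<\I<1$. If $G$ has a separator, then (a) holds by Lemma~\ref{lemma:separator}. So assume that it has none. If $|H|=4$, then Proposition~\ref{prop:four} applies. Otherwise, by Lemma~\ref{lemma:reduced}, $N$ is elementary abelian, $|N:H|=4$ and $|N|>16$.

Consider $\hat G:=N^*\rtimes G$ acting on the cosets of $H^\perp$. The conjugates of $H^\perp$ are the annihilators of the members. They have order $4$, intersect trivially and generate $N^*$. So this action is faithful, and its graph is isomorphic to $\Gamma$. A separator $W$ of $\hat G$ would be generated by the conjugates of $H^\perp\cap W$, and so would lie in $N^*$. Its annihilator in $N$ would then be a separator of $G$. Therefore Proposition~\ref{prop:four} applies to $\hat G$. Since $|N^*|>16$, part (b) holds for $\hat G$, and this is part (c) for $G$.

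Conversely, in (a) the value of $\I$ is given by Lemma~\ref{lemma:separator}. In (b) and (c), two members are adjacent exactly when the corresponding edges meet, so $\I=\iota(\Lambda)$. In (d), $k+1$ is the sum of the three degrees minus $2$, which gives the last column of Table~\ref{table}.

It remains to give examples. For (a), take $G=(C_2\wr C_u)\times(C_2\wr C_{u'})$. Let $W$ be the base group of the first factor. Let $H$ be generated by all coordinate subgroups of $W$ but one, together with one coordinate subgroup of the second base group. For (b) and (c), take $G=\F_2^{V(\Lambda)}\rtimes\mathrm{Aut}(\Lambda)$. Given an edge $ij$, let $H$ be spanned by the basis vectors indexed by $i$ and $j$, or by all the other basis vectors, respectively.

For (d), take $G=N\rtimes A$, where $A$ is the stabilizer of $\X$ in $\GL_4(2)$. We need $A$ to be transitive on $\X$. In row 1, use $\GL_2(2)\wr C_2$. In row 2, $\mathrm{Sym}(5)$ acts on $\X$ as on the $3$-subsets of a $5$-set. In rows 3 and 11, take $\mathcal S$ to be the set of $\F_4$-subspaces of dimension $1$ in $N=\F_4^2$. The $2$-subspaces outside $\mathcal S$ are the $\F_2$-spans of the $\F_4$-bases, so $\GL_2(4)$ is transitive in row 11. In row 3, with $\ell=\F_4\times0$, the twelve maps $(x,y)\mapsto(\lambda x+\nu y,y)$ with $\lambda\ne0$ act regularly on $\X$. In each remaining row, any member can be sent to any other by a change of basis preserving the data that define the row.
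\end{proof}

Parts (b) and (c) can be made more explicit when $\Lambda\ne K_{3,3}$. In (b), conjugation by $a_i$ is an automorphism of $\Lambda$ fixing $i$ and its neighbours, and is therefore trivial. So $N$ is elementary abelian. Any three vertices of $\Lambda$ contain an edge and any four contain two disjoint edges, so a non-trivial relation among the $a_i$ involves at least five of them. As $\Lambda$ has at most seven vertices, there is at most one such relation, and by transitivity it involves all the $a_i$. Thus either the $a_i$ form a basis of $N$, or $\Lambda$ has at least five vertices and the only relation is $\prod_ia_i=1$. The same holds for the $\varphi_i$ in (c). For $\Lambda=K_{3,3}$ the group $N$ need not be abelian, as $\mathrm{Sym}(3)\times\mathrm{Sym}(3)$ acting on nine points shows.

\section{Proof of Theorem~\ref{thrm:values} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~$\ref{thrm:values}$]
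Regular groups give the value $1$, which is the case $q=1$. Part (a) of Theorem~\ref{thrm:class} gives $(q+1)/2q$ for every integer $q\ge2$, and it gives $5/9$, which is the case $q=9$. The values in~\eqref{graphs} and in Table~\ref{table} all occur. Apart from $5/6$, $7/10$, $13/21$ and $19/35$, they are
$$\frac34,\ \frac23,\ \frac58,\ \frac35,\ \frac7{12},\ \frac47,\ \frac59,\ \frac8{15},\ \frac{11}{21},$$
which correspond to $q=2,3,4,5,6,7,9,15,21$.
\end{proof}

The counterexamples to~\cite[Conjecture~1.3]{Spiga} are therefore exactly the groups in rows 7 and 12 of Table~\ref{table}. For these groups $N\le\Norm_G(H)$, so $|\Omega|$ is a multiple of $4n$, which is $84$ or $140$. Degree $84$ is attained by $(\F_2^3\oplus\F_2)\rtimes A$, where $A\le\GL_3(2)$ is the Frobenius group of order $21$. Indeed, $A$ is transitive on the unordered pairs of non-zero vectors of $\F_2^3$, and hence on the set in row 7. This explains why a search up to degree $48$ finds no counterexample.

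\begin{proof}[Proof of Corollary~$\ref{cor}$]
If $\I=1$, use Theorem~\ref{thrm:BL}. In parts (b), (c) and (d) of Theorem~\ref{thrm:class} the assertions are clear, so assume that (a) holds.

The $u$ conjugates of $H\cap W$ have index $2$ in $W$ and intersect trivially, so $|H|=|W|\le2^u$. By the factorization of $G$, each of these conjugates is the intersection of $W$ with a member contained in $HW$. So $W$ and the members contained in $HW$ are subgroups of index $2$ in $HW$ with trivial intersection. Hence $HW$, and with it $H$, is elementary abelian.

If $u=2$, then $|H|\le4$. If $u'=2$, then the two conjugates of $HW$ normalize each other and meet in $W$. Their product contains $N$ and has order $4|H|$. If $u=u'=3$, then $|H|\le8$ and $\I=5/9$.
\end{proof}

The last alternative in Corollary~\ref{cor} is needed: the example given above for $u=u'=3$ has $|H|=|N:H|=8$.

\end{document}
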